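\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{assumption}[thm]{Assumption}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[thm]{Example}

\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cC}{\mathcal{C}}
\DeclareMathOperator{\sech}{sech}

\begin{document}
\title{The sharp position of invasions along an environmental gradient}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle
\tableofcontents

\begin{abstract}
We study a population structured by space and by a phenotypical trait, with a linear environmental gradient and a competition that is nonlocal in the trait. In the survival case we prove, with no condition on the spatial tail of the initial data, that the total population lies between two constant multiples of the solution of one scalar Fisher-KPP problem, up to an error that decays faster than any exponential in time. For heavy tails, this removes the exponential losses in Peltier's estimate of the accelerating level sets. For light tails, it gives the logarithmic Bramson delay. When the tail is heavy and regular and the competition kernel is constant, we also find the profile of the front and the exact position of the rightmost point of every level set below the carrying capacity. Finally, we show that the whole level sets cannot be located in that range: there are periodic steady states whose total population falls below any prescribed fraction of the carrying capacity.

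\medskip
\noindent\underline{Key Words:} structured population, nonlocal competition, accelerating fronts, gradient estimate, periodic steady states.
\end{abstract}

\section{Introduction}

This paper is concerned with the position, at large times, of the solution $n(t,x,y)$ of
\begin{equation}\label{eq:main}
\begin{cases}
\partial_t n-\partial_{xx}n-\partial_{yy}n=\Big(r(y-Bx)-\displaystyle\int_\R K(t,x,y,y')\,n(t,x,y')\,dy'\Big)n, & t>0,\ (x,y)\in\R^2,\\[2mm]
n(0,x,y)=n_0(x,y), & (x,y)\in\R^2,
\end{cases}
\end{equation}
where $B>0$. We shall see that, whatever the initial data, this position can be read off from a scalar Fisher-KPP equation.

In \eqref{eq:main}, $n$ is the density of individuals of trait $y$ at location $x$. The two diffusions model dispersal and mutations. The growth rate $r$ is very negative away from the line $y=Bx$, so that the population can only advance by changing its trait. All individuals at the same location compete with each other, and for this reason the comparison principle fails. We follow the total population and its level sets,
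\[
N(t,x):=\int_\R n(t,x,y)\,dy,\qquad E_\mu(t):=\{x\in\R\mid N(t,x)=\mu\}.
\]

\subparagraph{Invasions at finite speed.}
Survival is governed by a principal eigenvalue $\lambda_0$, and we always assume $\lambda_0<0$. Travelling waves were constructed by Alfaro, Coville and Raoul \cite{ACR}. Alfaro, Berestycki and Raoul \cite{ABR} proved that compactly supported data spread at speed $2\sqrt{-\lambda_0/(1+B^2)}$. When $B=0$ the variables can be separated, and the solution converges behind the front to the unique positive steady state \cite{BJS}. This separation is not available when $B>0$.

\subparagraph{Heavy tails in the scalar equation.}
For $\partial_tu=\partial_{xx}u+\Lambda u(1-u)$, Hamel and Roques \cite{HR} showed that regular data $u_0$ that decay more slowly than any exponential lead to accelerating level sets, located where $u_0(x)=e^{-(\Lambda+o(1))t}$. They removed the $o(1)$ for a class of very slowly decaying data. Henderson \cite{Hen} found the exact constant and the logistic profile, also in periodic media, for tails that are, roughly speaking, heavier than $e^{-\sqrt x}$. Liang, Xu and Zhou \cite{LXZ} recently obtained the exponential order in almost periodic media. These works all deal with equations that satisfy the comparison principle.

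\subparagraph{Sharp results in related nonlocal models.}
For localized data, the logarithmic delay of Bramson \cite{Bra} is known for the cane toads equation with bounded traits \cite{BHR1} and for the nonlocal Fisher-KPP equation \cite{BHR2,Pen}. The method of Bouin, Henderson and Ryzhik \cite{BHR1} is to bound the nonlocal term by powers of the solution, through a Harnack inequality at equal times, and then to analyze the resulting local equations.

\subparagraph{Heavy tails in model \eqref{eq:main}.}
The closest work to ours, and to our knowledge the most precise one on this question, is that of Peltier \cite{Pel}. It shows that a heavy tail along the line $y=Bx$ produces acceleration, and extends the estimate of Hamel and Roques to the sets $E_\mu(t)$ with $\mu$ small, see \eqref{eq:Pel} below. That estimate loses a factor $e^{\varepsilon t}$ on each side, requires the data to lie between two regular profiles, and holds on a range of levels that shrinks as the precision increases.

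We remove the loss and the conditions on the data, on a fixed range of levels (Theorem \ref{thm:main} and Corollary \ref{cor:levels}). For regular heavy tails we obtain the exact constant for the rightmost point of every level set below the carrying capacity (Theorem \ref{thm:exact}). We then show that a restriction to small levels is necessary if the whole level set is to be located (Theorem \ref{thm:counter}).

\section{Assumptions and main results}

\subsection{The functions $r$, $K$ and $n_0$}

\begin{assumption}\label{ass:main}
The function $r\in L^\infty_{loc}(\R)$ satisfies $r\le r_{max}$ for some $r_{max}>0$, and $r(z)\to-\infty$ as $|z|\to\infty$. The kernel $K$ is measurable and $0<k_-\le K\le k_+$. The initial datum is not zero almost everywhere and, for some $A_0>0$,
\[
0\le n_0(x,y)\le A_0,\qquad \int_\R n_0(x,y')\,dy'\le A_0,\qquad (x,y)\in\R^2 .
\]
\end{assumption}

The conditions on $r$ and $K$ are those of \cite{Pel}. The condition on $n_0$ is weaker than the bound $n_0\le Ce^{-\kappa|y-Bx|}$ imposed there.

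By a solution we mean a function $n\ge0$, bounded on $(0,T)\times\R^2$ for every $T$, which is locally in $W^{1,2}_p$ for $t>0$ and all $p<\infty$, satisfies the equation almost everywhere, and tends to $n_0$ in $L^1_{loc}$ as $t\to0$. Such a solution exists, by the contraction principle in $L^\infty\cap L^\infty_xL^1_y$ and the bounds of Lemma \ref{lem:apriori}.

\subsection{Eigenelements and the effective initial datum}

Set $b:=\sqrt{1+B^2}$. As in \cite{ABR,Pel}, we write $n(t,x,y)=v(t,X,Y)$ and $n_0(x,y)=v_0(X,Y)$, where
\[
X=\frac{x+By}{b},\qquad Y=\frac{y-Bx}{b},\qquad\text{so that}\qquad bx=X-BY .
\]
Let $\tilde r(Y):=r(bY)$. The operator $-\partial_{YY}-\tilde r$ on $L^2(\R)$ has compact resolvent. Its lowest eigenvalue $\lambda_0$ is simple and has an eigenfunction $\Gamma_0>0$. We assume throughout that
\[
\Lambda:=-\lambda_0>0 .
\]
We normalize $\Gamma_0$ by $\int\Gamma_0^2=b\int\Gamma_0$ and set $S:=\Gamma_0/\int\Gamma_0^2$. Then $\int S\Gamma_0\,dY=1$, and $\int S(Y)\,dy=1$ for each $x$. When $K\equiv1$, the function $\Lambda S(Y)$ is a steady state, and we call its total population $\Lambda$ the carrying capacity.

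The \emph{effective initial datum} is
\[
m_0(X):=\int_\R v_0(X,Y)\,\Gamma_0(Y)\,dY .
\]
We denote by $U$ the solution of the Fisher-KPP problem
\begin{equation}\label{eq:KPP}
\partial_tU-\partial_{XX}U=\Lambda U(1-U),\qquad U(0,\cdot)=\min(m_0,1),
\end{equation}
and we set
\[
G_t(z):=\frac{e^{-z^2/(4t)}}{\sqrt{4\pi t}},\qquad \phi(t,X):=e^{\Lambda t}\,G_t*m_0(X).
\]
Note that $0<U\le\min(\phi,1)$ for $t>0$.

\subsection{Two heavy tail conditions}

Our main theorem needs neither of the following conditions. They serve to make its conclusion explicit. Following \cite{Pel}, a function $w$ satisfies $(Q)$ if it is positive, bounded and uniformly continuous, $\liminf_{-\infty}w>0$, $\lim_{+\infty}w=0$, and, near $+\infty$, $w$ is $C^2$ and nonincreasing with $w''=o(w)$. This implies $w'=o(w)$ at $+\infty$, see \cite{HR}.

\begin{assumption}[$(Q)$-bounds]\label{ass:Q}
There are $\underline u_0,\overline u_0$ satisfying $(Q)$, and $\sigma_-<\sigma_+$, such that
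\[
\underline u_0(X)\mathbf 1_{[\sigma_-,\sigma_+]}(Y)\le v_0(X,Y)\le\overline u_0(X)\Gamma_0(Y).
\]
\end{assumption}

\begin{assumption}[Regular heavy tail]\label{ass:L}
The function $m_0$ is positive near $+\infty$. As $X\to+\infty$, one has $m_0(X)\to0$ and $m_0(X+z)/m_0(X)\to1$ locally uniformly in $z$.
\end{assumption}

Let $\lambda_0^R>\lambda_0$ be the principal Dirichlet eigenvalue of $-\partial_{YY}-\tilde r$ on $(-R,R)$, with $R$ so large that $\lambda_0^R<0$. Under Assumption \ref{ass:Q}, the main result of \cite[Theorem 2.7]{Pel} reads
\begin{equation}\label{eq:Pel}
E_\mu(t)\subset\frac1b\Big[\min\underline u_0^{-1}\big(c_1e^{(\lambda_0^R+\varepsilon)t}\big),\ \max\overline u_0^{-1}\big(c_2e^{(\lambda_0-\varepsilon)t}\big)\Big]
\end{equation}
for $c_1,c_2>0$, $\varepsilon\in(0,-\lambda_0^R)$, $\mu\in(0,\beta_R)$ and $t$ large. The threshold $\beta_R$ obtained there tends to $0$ as $R\to\infty$.

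\subsection{Main result: reduction to the scalar equation}

\begin{thm}[Comparison with one Fisher-KPP solution]\label{thm:main}
Let Assumption \ref{ass:main} hold and let $n$ solve \eqref{eq:main}. For every $M>0$ there is $C\ge1$, depending only on $r$, $B$, $k_\pm$, $A_0$ and $M$, such that
\begin{equation}\label{eq:thm}
\frac1C\,U(t,bx)-e^{-Mt}\le N(t,x)\le C\big(U(t,bx)+e^{-Mt}\big),\qquad t>0,\ x\in\R .
\end{equation}
\end{thm}

The tail of $m_0$ may be light or heavy, it may oscillate between the two, and it may vanish on arbitrarily long intervals. In terms of level sets we obtain the following.

\begin{cor}[Position of the level sets]\label{cor:levels}
Let Assumption \ref{ass:main} hold, let $C_*$ be the constant in \eqref{eq:thm} for $M=1$, and set $\beta:=1/(8C_*)$.
\begin{enumerate}
\item[(i)] For $\mu\in(0,\beta)$ and $t$ large, every $x\in E_\mu(t)$ satisfies $\mu/(2C_*)\le U(t,bx)\le2C_*\mu$.
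\item[(ii)] Under Assumption \ref{ass:Q} there is $C>0$ such that, for $\mu\in(0,\beta)$ and $t$ large, the set $E_\mu(t)$ is nonempty and compact, and every $x\in E_\mu(t)$ satisfies
\begin{equation}\label{eq:sharp}
G_t*\underline u_0(bx)\le C\mu\,e^{\lambda_0t},\qquad G_t*\overline u_0(bx)\ge\frac{\mu}{C}\,e^{\lambda_0t}.
\end{equation}
\item[(iii)] If $m_0(X)=O(e^{-aX})$ at $+\infty$ for some $a>\sqrt\Lambda$, then, for $\mu\in(0,\beta)$,
\[
\max E_\mu(t)=\frac1b\Big(2\sqrt\Lambda\,t-\frac{3}{2\sqrt\Lambda}\ln t\Big)+O(1)\qquad\text{as }t\to\infty .
\]
\item[(iv)] For every $\mu\in(0,\Lambda/k_+)$ there is $L>0$ with the following property. If $t\ge L$ and $U(t,bx)\ge1/2$, then $N>\mu$ at some point of $[t,t+L]\times[x-L,x+L]$.
\end{enumerate}
\end{cor}

Let us compare (ii) with \eqref{eq:Pel}. A function satisfying $(Q)$ obeys $cw\le G_t*w\le C_\varepsilon e^{\varepsilon t}w$ for every $\varepsilon>0$, see \eqref{eq:Qheat}. Hence \eqref{eq:sharp} implies \eqref{eq:Pel}, with a threshold $\beta$ independent of $R$, and improves its left endpoint to $\min\underline u_0^{-1}(C\mu e^{\lambda_0t})$. When $\underline u_0$ and $\overline u_0$ are comparable, the two bounds in \eqref{eq:sharp} match up to a constant factor. The heat kernel cannot be dropped from the second one, see Example \ref{ex:stretched}.

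Part (iii) covers compactly supported data. It also covers the ill-directed heavy tails $n_0\le C\mathbf 1_{[\sigma_-,\sigma_+]}(y)$, for which $m_0$ decays faster than any exponential by \eqref{eq:decay}. In both cases it refines the spreading speed found in \cite{ABR} and \cite[Theorem 2.11]{Pel}.

Here is a sketch of the proof. We project $v$ on $\Gamma_0$. The projection $m(t,X)$ is a bounded subsolution of the linearization of \eqref{eq:KPP}. A Harnack-type inequality, in the spirit of \cite{ABR,BHR1}, shows that $m$ is also a supersolution of a local KPP equation, except where it is extremely small. On the boundary of that exceptional region we compare $m$ directly with $\phi$. It remains to compare solutions of KPP equations with different nonlinearities, for arbitrary data and without any loss in time. This is done with the barriers $U(1\pm(6-\ln U)^{-1/4})$, which rest on a gradient estimate for $U$.

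\subsection{The exact position of an accelerating front}

\begin{thm}[Profile and exact position]\label{thm:exact}
Let Assumptions \ref{ass:main} and \ref{ass:L} hold. Suppose that $K=k(y'-Bx)$, for instance that $K$ is constant, and set $\bar k:=\int_\R k(z)S(z/b)\,dz$. Then, for every $A>0$,
\begin{equation}\label{eq:profile}
\sup_{x\ge0,\ \phi(t,bx)\le A}\ \int_\R\Big|n(t,x,y)-\frac{\Lambda\,\phi(t,bx)}{\Lambda+\bar k\,\phi(t,bx)}\,S\Big(\frac{y-Bx}{b}\Big)\Big|\,dy\longrightarrow0\qquad\text{as }t\to\infty .
\end{equation}
For every $\mu\in(0,\Lambda/\bar k)$, the point $x_\mu(t):=\max E_\mu(t)$ exists for $t$ large, $x_\mu(t)/t\to+\infty$, and
\begin{equation}\label{eq:exact}
G_t*m_0\big(bx_\mu(t)\big)\sim\ell_\mu\,e^{\lambda_0t},\qquad\text{where }\ \ell_\mu:=\frac{\Lambda\mu}{\Lambda-\bar k\mu}.
\end{equation}
\end{thm}

This is the analogue for \eqref{eq:main} of the scalar result of Henderson \cite{Hen}, and it also covers heavy tails lighter than $e^{-\sqrt X}$. In the examples below we use that the region $|z|\ge\sqrt{8\Lambda}\,t$ contributes only $O(e^{-2\Lambda t})$ to $\int G_t(z)m_0(X+z)\,dz$.

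\begin{example}
If $m_0(X)\sim CX^{-a}$ with $a>0$, then
\[
x_\mu(t)\sim\frac1b\Big(\frac{C}{\ell_\mu}\Big)^{1/a}e^{\Lambda t/a},
\]
whereas \eqref{eq:Pel} only determines $\lim t^{-1}\ln x_\mu(t)$. If $m_0(X)\sim C(\ln X)^{-a}$, then $\ln x_\mu(t)\sim(C/\ell_\mu)^{1/a}e^{\Lambda t/a}$.
\end{example}

\begin{example}\label{ex:stretched}
Let $m_0(X)\sim Ce^{-X^a}$ with $0<a<1$, and let $X=bx_\mu(t)$. Then $X^a\sim\Lambda t$, so that $tX^{a-2}\to0$. Inserting $(X+z)^a=X^a+aX^{a-1}z+O(X^{a-2}z^2)$ in the Gaussian integral, we get
\[
\big(bx_\mu(t)\big)^a=\Lambda t+\big(a^2\Lambda^{2-2/a}+o(1)\big)\,t^{3-2/a}+\ln\frac C{\ell_\mu}+o(1).
\]
For $a>2/3$ it follows that $m_0(bx_\mu(t))=o(e^{\lambda_0t})$. Thus the upper bound in \eqref{eq:Pel} is false with $\varepsilon=0$.
\end{example}

\subsection{When the level is not small}

Take $K\equiv1$. In view of Theorem \ref{thm:exact} and of the case $B=0$, one would expect \eqref{eq:Pel} to hold for all $\mu\in(0,\Lambda)$. This is false, and it remains false with any fixed fraction of $\Lambda$ in place of $\Lambda$.

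\begin{thm}[The restriction to small levels is necessary]\label{thm:counter}
Let $K\equiv1$ and $\varepsilon\in(0,1)$. There are $B>0$ and a smooth even function $r$ as in Assumption \ref{ass:main}, with $\Lambda>0$, such that the following holds.
\begin{enumerate}
\item[(i)] Equation \eqref{eq:main} has a positive steady state $n^\sharp$, periodic in $X$, whose total population satisfies $\min N^\sharp<\varepsilon\Lambda$ and $\max N^\sharp\ge\Lambda$.
\item[(ii)] Let $w$ satisfy $(Q)$. There is an initial datum satisfying Assumptions \ref{ass:main}, \ref{ass:Q} and \ref{ass:L}, with $\underline u_0$ and $\overline u_0$ multiples of $w$, for which $E_\mu(t)$ is unbounded from below for all $t>0$ and all $\mu\in[\varepsilon\Lambda,\Lambda)$.
\end{enumerate}
\end{thm}

In particular, positive steady states need not be unique when $B>0$, even though competition does not depend on the traits. Periodic steady states were known for the scalar equation with a competition that is nonlocal in space \cite{HRy}. Our function $r$ is not quadratic. For $r(z)=1-Az^2$ and $K\equiv1$, we do not know whether the whole set $E_\mu(t)$ follows the front for every $\mu<\Lambda$.

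\subparagraph{Outline of the paper.}
Section \ref{sec:prelim} contains the scalar estimates and the bounds on the nonlocal term. Theorem \ref{thm:main} and Corollary \ref{cor:levels} are proved in Section \ref{sec:main}, Theorem \ref{thm:exact} in Section \ref{sec:exact}, and Theorem \ref{thm:counter} in Section \ref{sec:counter}.

\section{Preliminaries}\label{sec:prelim}

Until the end of the proof of Theorem \ref{thm:main}, the positive constants $c,C$ depend only on $r,B,k_\pm,A_0$ and on the parameters of the statement at hand. We write $\cL:=\partial_t-\partial_{XX}-\Lambda$. We shall often use that, for $a,d\ge0$ and $s>0$,
\begin{equation}\label{eq:gauss}
\int G_s(z)e^{-a|z|}dz\ge e^{-a(1+s)},\qquad\int G_s(z)e^{a|z|}dz\le2e^{a^2s},\qquad\int_{|z|\ge d}G_s\le2e^{-d^2/(4s)} .
\end{equation}

\subsection{Estimates for the scalar Fisher-KPP equation}

Set
\[
H:=6-\ln U\ge6,\qquad\cD:=\partial_t-\partial_{XX}+2H_X\partial_X,\qquad g(H):=\Lambda(1-e^{6-H})=\Lambda(1-U).
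\]
Then $H_t=H_{XX}-H_X^2-g(H)$. Hence, for any smooth function $f(t,X)$,
\begin{equation}\label{eq:D}
\cD H=H_X^2-g(H),\qquad\cD H_X=-g'(H)H_X,\qquad\cL(Uf)=U\,(\cD f-\Lambda Uf).
\end{equation}

The next estimate is of the type introduced by Hamilton \cite{Ham} for the heat equation. Other differential inequalities for the Fisher-KPP equation can be found in \cite{CLPW,GWZ}. What matters for us is the negative term of order $1/H$, and the fact that $3/2>1$.

\begin{lem}[Gradient estimate]\label{lem:grad}
For all $t>0$ and $X\in\R$,
\[
H_X^2\le F(t,H):=\Lambda\Big(1-\frac{3}{2H}\Big)+\frac Ht .
\]
\end{lem}

\begin{proof}
The solutions with data $G_\varepsilon*\max(U(0,\cdot),\varepsilon)$ converge to $U$ in $C^1_{loc}$ for $t>0$ as $\varepsilon\to0$. We may therefore assume that $H$ and $H_X$ are bounded on bounded time intervals. Then $P:=H_X^2-F(t,H)$ is negative for small $t$.

Since $g'\ge0$, \eqref{eq:D} gives $\cD(H_X^2)=-2g'H_X^2-2H_{XX}^2\le0$. Next,
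\[
F\ge\frac{3\Lambda}4,\qquad F-\Lambda=\frac Ht-\frac{3\Lambda}{2H},\qquad F_H=\frac1H\Big(\frac Ht+\frac{3\Lambda}{2H}\Big)>0,\qquad F_{HH}=-\frac{3\Lambda}{H^3}<0 .
\]
At a point where $P\ge0$ we thus have, using $g\le\Lambda$,
\begin{align*}
\cD\big(F(t,H)\big)&=F_t+F_H(H_X^2-g)-F_{HH}H_X^2\ \ge\ F_t+F_H(F-\Lambda)-F_{HH}F\\
&=-\frac H{t^2}+\frac1H\Big(\frac{H^2}{t^2}-\frac{9\Lambda^2}{4H^2}\Big)+\frac{3\Lambda F}{H^3}=\frac{3\Lambda}{H^3}\Big(F-\frac{3\Lambda}4\Big)\ge0 .
\end{align*}
So $\cD P\le0$ wherever $P\ge0$, and the maximum principle gives $P\le0$.
\end{proof}

\begin{prop}[Comparison up to a constant]\label{prop:scalar}
Let $A\ge1$ and $\delta>0$. Let $w\colon[1,\infty)\times\R\to[0,A]$ be continuous and locally in $W^{1,2}_p$ for all $p<\infty$. There is $C=C(\Lambda,A,\delta)$ such that the following holds.
\begin{enumerate}
\item[(i)] If $\cL w\le0$ and $w(1,\cdot)\le AU(1,\cdot)$, then $w\le CU$.
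\item[(ii)] Let $\Omega\subset(1,\infty)\times\R$ be open. If $\cL w\ge-A(w^\delta+e^{-t})w$ in $\Omega$ and $w\ge U/A$ on $\partial\Omega$, then $w\ge U/C$ in $\Omega$.
\end{enumerate}
\end{prop}

\begin{proof}
Let $\Psi:=H^{-1/4}\in(0,2/3)$. By \eqref{eq:D} and Lemma \ref{lem:grad},
\[
\cD\Psi=\frac14H^{-5/4}\Big[g-\Big(1+\frac5{4H}\Big)H_X^2\Big]\ge\frac14H^{-5/4}\Big[\frac\Lambda{4H}-\Lambda U-\frac{2H}t\Big].
\]
At each point, either $2H/t\le\Lambda/(8H)$, or $H^2>\Lambda t/16$. In the second case $H^{-1/4}/(2t)\le C_0t^{-9/8}$, with $C_0=C_0(\Lambda)$. In both cases,
\begin{equation}\label{eq:Psi}
\cD\Psi\ge\frac\Lambda{32}H^{-9/4}-\frac\Lambda4U-C_0t^{-9/8}.
\end{equation}
The function $\zeta(t):=3\int_1^t(C_0s^{-9/8}+Ae^{-s})\,ds$ is bounded on $[1,\infty)$.

(i) Choose $H_0\ge6$ such that $H^{-9/4}\ge96\,e^{6-H}$ for $H\ge H_0$, and set $A':=Ae^{H_0-6}$ and $\overline w:=A'e^{\zeta}U(1+\Psi)$. Then $w\le\overline w$ at $t=1$ and on $\{H\le H_0\}$. On $\{H>H_0\}$, \eqref{eq:D} and \eqref{eq:Psi} give
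\[
\cL\overline w=A'e^\zeta U\big[\cD\Psi+(\zeta'-\Lambda U)(1+\Psi)\big]\ge A'e^\zeta U\Big[\frac\Lambda{32}H^{-9/4}-3\Lambda U\Big]\ge0 .
\]
Hence $(w-\overline w)_+$ is a bounded subsolution of $\cL$ that vanishes at $t=1$, so it is zero.

(ii) Choose $\eta\in(0,1/A]$ so that $A\eta^\delta e^{\delta(6-H)}\le\frac\Lambda{32}H^{-9/4}$ for all $H\ge6$, and set $\underline w:=\eta e^{-\zeta}U(1-\Psi)$. Since $1-\Psi\ge1/3$,
\begin{align*}
\cL\underline w&=-\eta e^{-\zeta}U\big[\cD\Psi+(\zeta'+\Lambda U)(1-\Psi)\big]\\
&\le-\Big[\frac\Lambda{32}H^{-9/4}+Ae^{-t}\Big]\underline w\ \le\ -A(\underline w^\delta+e^{-t})\,\underline w .
\end{align*}
Thus $\cL(\underline w-w)\le0$ in $\Omega\cap\{\underline w>w\}$, and $\underline w\le w$ on $\partial\Omega$. The maximum principle gives $\underline w\le w$ in $\Omega$.
\end{proof}

\begin{lem}\label{lem:hat}
Let $M>0$ and $\hat U:=U+e^{-Mt}$. There is $a=a(\Lambda,M)\ge1$ such that
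\[
\hat U(t',X')\le e^{a(1+|t-t'|+|X-X'|)}\,\hat U(t,X),\qquad t,t'\ge1,\quad X,X'\in\R .
\]
\end{lem}

\begin{proof}
Let $t\ge1$ and $\tau:=(-\ln U-Mt)_+$. Then $U\le e^{-\tau}\hat U$ and $H/t\le6+M+\tau$. By Lemma \ref{lem:grad},
\[
|\hat U_X|\le e^{-\tau}\sqrt{\Lambda+6+M+\tau}\;\hat U\le\sqrt{\Lambda+6+M}\;\hat U .
\]
Moreover $-M\hat U\le\hat U_t-\hat U_{XX}\le\Lambda\hat U$, so that $e^{-Ms}G_s*\hat U(t)\le\hat U(t+s)\le e^{\Lambda s}G_s*\hat U(t)$. We conclude with \eqref{eq:gauss}.
\end{proof}

\subsection{A priori estimates and the projected equation}

Since $\tilde r\to-\infty$, comparison with exponentials outside a compact set shows that
\begin{equation}\label{eq:decay}
\Gamma_0(Y)\le C_ae^{-a|Y|}\qquad\text{for every }a>0 .
\end{equation}
Also, $\Gamma_0$ is convex, hence monotone, near $\pm\infty$, so that $\Gamma_0'\in L^1(\R)$. The following bounds are variants of those in \cite{ABR,Pel}.

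\begin{lem}\label{lem:apriori}
The function $N$ is continuous for $t>0$, and $n+N\le C$. Moreover
\begin{equation}\label{eq:tail}
n(t,x,y)\le Ce^{-|Y|}+e^{-t}\,(e^{t\Delta}n_0)(x,y).
\end{equation}
\end{lem}

\begin{proof}
By the maximum principle, $n\le e^{r_{max}t}e^{t\Delta}n_0$. For $(t,x)$ in a compact subset of $(0,\infty)\times\R$, this is at most a multiple of $(e^{T\Delta}n_0)(0,y)$ with $T$ large, which is integrable in $y$. So $N$ is continuous, and we may integrate the equation in $y$ with a cut-off. For every $M>0$ we get, in the sense of distributions,
\begin{equation}\label{eq:N}
\partial_tN-\partial_{xx}N\le\int_\R\max(r(y-Bx),-M)\,n\,dy-k_-N^2 .
\end{equation}
Therefore $N\le\max(A_0,r_{max}/k_-)$. The function $n$ is bounded for $t\le1$, and for $t\ge1$
\begin{equation}\label{eq:smooth}
n(t)\le e^{r_{max}}e^{\Delta}n(t-1)\le C\sup N(t-1,\cdot).
\end{equation}
Finally, choose $R$ with $\tilde r\le-1$ on $\{|Y|>R\}$. On that set, $n$ is a subsolution of $\partial_t-\Delta+1$ and the right-hand side of \eqref{eq:tail} is a solution. This gives \eqref{eq:tail} for $C$ large.
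\end{proof}

Let $q(t,X,Y):=\int Kn\,dy'$ be the competition term, so that $0\le q\le k_+N\le q_+$ for a constant $q_+$. Define
\[
m(t,X):=\int_\R v\,\Gamma_0\,dY,\qquad I(t,X):=\int_\R q\,v\,\Gamma_0\,dY .
\]
The function $m$ is bounded. Testing $\partial_tv-\Delta v=(\tilde r-q)v$ against $\Gamma_0$, we find
\begin{equation}\label{eq:m}
\cL m=-I,\qquad0\le I\le q_+m,\qquad m(0,\cdot)=m_0 .
\end{equation}
In particular,
\begin{equation}\label{eq:mheat}
e^{-q_+s}\,G_s*m(t-s)\le m(t)\le\phi(t),\qquad0<s\le t .
\end{equation}

\subsection{Control of the nonlocal term}

We first show that the projection $m$ controls integrals of $v$ against a much wider weight than $\Gamma_0$.

\begin{lem}\label{lem:rho}
Let $\rho(t,X):=\int_\R v(t,X,Y)\sech Y\,dY$. For every $M>0$ one has $\rho\le C_M(m+e^{-Mt})$.
\end{lem}

\begin{proof}
We may assume $M\ge q_++1$. We have $\sech''\le\sech$. Also $(1+\tilde r+M)\sech\le C\Gamma_0$, because the left-hand side is bounded above and is negative outside a compact set. Hence $\partial_t\rho-\partial_{XX}\rho\le-M\rho+Cm$. By Duhamel's formula and \eqref{eq:mheat},
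\[
\rho(t)\le Ce^{-Mt}+C\int_0^te^{-Ms}\,G_s*m(t-s)\,ds\le Ce^{-Mt}+Cm(t).\qedhere
\]
\end{proof}

To pass from $m$ to $N$ we use, for $a\ge1$, the local masses
\[
Z_a(t,X):=\int_\R\sech\big(a(bx-X)\big)N(t,x)\,dx,\qquad W_a(t,X):=\int_\R\sech(az)\,m(t,X+z)\,dz .
\]

\begin{lem}\label{lem:Z}
For all $a\ge1$, $M>0$ and $\tau>0$,
\begin{equation}\label{eq:Z}
\partial_tZ_a\le-MZ_a+C_{a,M}W_a,\qquad N(t+\tau,x)\le C_{a,\tau}\,e^{a|bx-X|}Z_a(t,X).
\end{equation}
\end{lem}

\begin{proof}
By \eqref{eq:N} there is $R$ such that
\[
\partial_tN-\partial_{xx}N\le-(M+a^2b^2)N+C\int_{|Y|\le R}n\,dy .
\]
We multiply by $\sech(a(bx-X))$ and integrate in $x$. At a point with rotated coordinates $(X',Y)$ and $|Y|\le R$, one has $|bx-X'|\le BR$ and $\Gamma_0(Y)\ge c$. The last term therefore contributes at most $CW_a$, which proves the first inequality.

The second one follows from $N(t+\tau)\le e^{r_{max}\tau}G_\tau*N(t)$ and from
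\[
G_\tau(x-x')\le Ce^{-ab|x-x'|}\le Ce^{a|bx-X|}\sech\big(a(bx'-X)\big).\qedhere
\]
\end{proof}

\begin{lem}[A Harnack-type inequality]\label{lem:harnack}
There is $\delta\in(0,1)$ such that, for all $t\ge1$ and $x,X\in\R$,
\begin{equation}\label{eq:harnack}
N(t,x)\le Ce^{|bx-X|}\big(m(t,X)^\delta+e^{-t}\big).
\end{equation}
Consequently, for every $M>0$ and $t\ge1$,
\begin{equation}\label{eq:I}
I\le C_M\,(m^\delta+e^{-t})(m+e^{-Mt}).
\end{equation}
\end{lem}

\begin{proof}
Let $1\le s\le t$. By \eqref{eq:m} we have $\partial_tW_1\le(1+\Lambda)W_1$. Hence \eqref{eq:Z}, with $a=M=1$, yields
\[
Z_1(t-1,X)\le Ce^{-s}+Ce^{(1+\Lambda)s}\,W_1(t-s,X).
\]
We split the integral defining $W_1$ at $|z|=L:=(2+\Lambda)s$ and use \eqref{eq:mheat}:
\[
W_1(t-s,X)\le Ce^{-L}+\frac{G_s*m(t-s)(X)}{G_s(L)}\le Ce^{-L}+\frac{e^{q_+s}}{G_s(L)}\,m(t,X).
\]
Thus, for some $C_1>0$,
\[
N(t,x)\le Ce^{|bx-X|}\big(e^{-s}+e^{C_1s}m(t,X)\big),\qquad1\le s\le t .
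\]
Set $\delta:=1/(1+C_1)$ and $s_*:=-\delta\ln m(t,X)$. If $s_*<1$, then \eqref{eq:harnack} holds because $N$ is bounded. Otherwise it follows by taking $s=\min(s_*,t)$.

Since $bx=X-BY$, \eqref{eq:harnack} gives $q(t,X,Y)\le Ce^{B|Y|}(m(t,X)^\delta+e^{-t})$. By \eqref{eq:decay}, $e^{B|Y|}\Gamma_0\le C\sech Y$. So $I\le C(m^\delta+e^{-t})\rho$, and \eqref{eq:I} follows from Lemma \ref{lem:rho}.
\end{proof}

\section{Reduction to the scalar equation}\label{sec:main}

Fix $M>0$ and let $\hat U=U+e^{-Mt}$. For $t\le2$, \eqref{eq:thm} is clear since $N$ and $U$ are bounded. We thus consider $t\ge2$ when estimating $N$.

\subsection{The upper bound}

The function $m$ is bounded and satisfies $\cL m\le0$. Since $m_0\le C\min(m_0,1)$, we also have $m(1,\cdot)\le CU(1,\cdot)$. Proposition \ref{prop:scalar}(i) gives
\[
m\le CU\qquad\text{for }t\ge1 .
\]
Let $a$ be given by Lemma \ref{lem:hat}, and let $X=bx$. For $1\le s\le t$ we obtain
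\[
W_{a+1}(s,X)\le C\hat U(s,X)\le Ce^{a(t-s)}\hat U(t,X).
\]
We now apply \eqref{eq:Z} with the decay rate $M':=M+a+1$:
\[
N(t,x)\le CZ_{a+1}(t-1,X)\le Ce^{-M't}+C\hat U(t,X)\int_1^{t-1}e^{-(M'-a)(t-s)}ds\le C\hat U(t,X).
\]
This is the upper bound in \eqref{eq:thm}.

\subsection{The lower bound}

Estimate \eqref{eq:I} is only useful where $m$ is larger than some exponential in time. The next lemma provides the boundary values on the edge of such a region.

\begin{lem}[Far ahead of the front]\label{lem:far}
Let $\sigma>0$ satisfy $\sigma^2\ge64(\Lambda+1+q_+)$. There is $c_\sigma>0$ such that, if $t\ge1$ and $G_t*m_0(X)=G_t(2\sigma t)$, then $m(t,X)\ge c_\sigma\,\phi(t,X)$.
\end{lem}

\begin{proof}
Fix such a point $(t,X)$ and set $D:=2\sigma t$, so that $\phi(t,X)=e^{\Lambda t}G_t(D)$.

\paragraph{Competition is weak near $X$.}
Let $1\le s\le t$. By the hypothesis,
\[
\int_{|z'|\le D-\sigma s/4}m_0(X+z')\,dz'\le\frac{G_t(D)}{G_t(D-\sigma s/4)}\le e^{-\sigma^2s/8}.
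\]
If $|z|\le D-\sigma s/2$, the remaining points $z'$ are at distance at least $\sigma s/4$ from $z$. Using $G_s\le1$ and \eqref{eq:gauss}, we find
\[
m(s,X+z)\le\phi(s,X+z)\le e^{\Lambda s}\big(e^{-\sigma^2s/8}+Ce^{-\sigma^2s/64}\big)\le Ce^{-s}.
\]
We apply \eqref{eq:harnack} at the point $X+z-BY$ and obtain
\begin{equation}\label{eq:cone}
q(s,X+z,Y)\le Ce^{-\delta s}\qquad\text{whenever }\ |z|+B|Y|\le D-\sigma s/2 .
\end{equation}

\paragraph{Few ancestors come from further away.}
Let $J(s):=e^{\Lambda(t-s)}G_{t-s}*m(s)(X)$. Then $J(0)=\phi(t,X)$, $J(t)=m(t,X)$ and, by \eqref{eq:m},
\begin{equation}\label{eq:J}
J'(s)=-e^{\Lambda(t-s)}\iint G_{t-s}(z)\,(qv)(s,X+z,Y)\,\Gamma_0(Y)\,dz\,dY\ge-q_+J(s).
\end{equation}
Let $1\le s\le t-1$. From $z^2/(4(t-s))\ge\sigma|z|-\sigma^2(t-s)$ and $t/(t-s)\le1+s$ we get
\[
G_{t-s}(z)\le\sqrt{1+s}\;G_t(D)\,e^{-\sigma^2s-\sigma(|z|-D)} .
\]
Since $qv$ is bounded, the region $|z|>D-\sigma s/2-B|Y|$ contributes to $-J'(s)$ at most
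\[
C\sqrt{1+s}\;e^{-\sigma^2s/2}J(0)\int_\R e^{\sigma B|Y|}\Gamma_0(Y)\,dY\le C_\sigma e^{-\sigma^2s/4}J(0),
\]
by \eqref{eq:decay}. On the complementary region we use \eqref{eq:cone}. Hence
\[
J'(s)\ge-Ce^{-\delta s}J(s)-C_\sigma e^{-\sigma^2s/4}J(0),\qquad1\le s\le t-1 .
\]
For $1\le s_0\le t-1$, we integrate this on $[s_0,t-1]$ and use \eqref{eq:J} on $[0,s_0]$:
\[
J(t-1)\ge\Big(e^{-C/\delta}e^{-q_+s_0}-C_\sigma e^{-\sigma^2s_0/4}\Big)J(0).
\]
Since $\sigma^2/4>q_+$, we can fix $s_0\ge1$, independent of $(t,X)$, for which the bracket is positive. As $J(t)\ge e^{-q_+}J(t-1)$, the lemma follows when $t\ge s_0+1$. When $t<s_0+1$ it follows directly from \eqref{eq:J}.
\end{proof}

\begin{proof}[Proof of the lower bound in \eqref{eq:thm}]
Take $\sigma$ as in Lemma \ref{lem:far}, with in addition $\sigma^2\ge M+\Lambda$, and let
\[
\Omega:=\{(t,X)\mid t>1,\ G_t*m_0(X)>G_t(2\sigma t)\}.
\]
In $\Omega$, \eqref{eq:mheat} gives $m\ge e^{-M''t}$ with $M'':=q_++\sigma^2+2$. By \eqref{eq:I}, used with $M''$, we deduce
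\[
\cL m\ge-C(m^\delta+e^{-t})\,m\qquad\text{in }\Omega .
\]
On $\partial\Omega$ we have $m\ge c\phi\ge cU$, by \eqref{eq:mheat} if $t=1$ and by Lemma \ref{lem:far} otherwise. Proposition \ref{prop:scalar}(ii) shows that $m\ge cU$ in $\overline\Omega$. At the other points with $t\ge1$ we have $U\le\phi\le e^{(\Lambda-\sigma^2)t}\le e^{-Mt}$. Therefore
\begin{equation}\label{eq:mlow}
\hat U\le C(m+e^{-Mt})\qquad\text{for }t\ge1 .
\end{equation}

It remains to return to $N$. By \eqref{eq:decay} and Lemma \ref{lem:rho}, there is $R$ such that $\int_{|Y|>R}v\Gamma_0\,dY\le\frac12(m+e^{-Mt})$. So $m\le C\int_{-R}^Rv\,dY+e^{-Mt}$. Let $t\ge2$ and $X=bx$. Lemma \ref{lem:hat} and \eqref{eq:mlow} give
\[
\hat U(t,X)\le C\int_{X-1}^{X+1}\hat U(t-1,X')\,dX'\le C\int_{X-1}^{X+1}\!\int_{-R}^Rv(t-1,X',Y)\,dY\,dX'+Ce^{-Mt}.
\]
In the rectangle $\{|X'-X|<B+2,\ |Y|<R+2\}$ one has $\partial_tv-\Delta v\ge-Cv$. The Dirichlet heat kernel of this rectangle at time $1$ is bounded below on compact subsets. Hence the last double integral is at most $Cv(t,X+BY,Y)$, for every $|Y|\le1$. Since $N(t,x)=b\int v(t,X+BY,Y)\,dY$, we conclude that $\hat U(t,bx)\le C(N(t,x)+e^{-Mt})$. This completes the proof of Theorem \ref{thm:main}.
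\end{proof}

\subsection{Conclusion: the level sets}

\begin{proof}[Proof of Corollary \ref{cor:levels}]
(i) Let $t$ be so large that $e^{-t}<\mu/(2C_*)$. By \eqref{eq:thm},
\begin{equation}\label{eq:dich}
U(t,bx)\ge2C_*\mu\ \Longrightarrow\ N(t,x)>\mu,\qquad U(t,bx)\le\frac\mu{2C_*}\ \Longrightarrow\ N(t,x)<\mu .
\end{equation}

(ii) Let $w$ satisfy $(Q)$ and let $\gamma>0$. For $X_\gamma$ large, the function $w_\gamma(X):=w(\max(X,X_\gamma))$ is nonincreasing, satisfies $|w_\gamma'|\le\gamma w_\gamma$, and lies between two positive multiples of $w$. In particular,
\begin{equation}\label{eq:Qheat}
\tfrac12w_\gamma\le G_t*w_\gamma\le2e^{\gamma^2t}w_\gamma .
\end{equation}
Take $w=\underline u_0$ and $\gamma^2=\Lambda/4$. By Assumption \ref{ass:Q} there is $c>0$ with $cw_\gamma\le m_0$. Set $\psi:=ce^{\Lambda t}G_t*w_\gamma$ and $p:=\psi/(1+\psi)$. Since $|\psi_X|\le\gamma\psi$,
\[
p_t-p_{XX}=\Lambda p(1-p)+\frac{2\psi_X^2}{(1+\psi)^3}\le\Lambda p\Big(1-\frac p2\Big).
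\]
So $p/2$ is a subsolution of \eqref{eq:KPP}. Since also $m_0\le C\overline u_0$, we obtain
\[
\tfrac14\min(\psi,1)\le U\le Ce^{\Lambda t}\,G_t*\overline u_0 .
\]
As $2C_*\mu<1/4$, \eqref{eq:sharp} follows from (i). Moreover, for $t$ large, \eqref{eq:dich} shows that $N(t,\cdot)>\mu$ near $-\infty$ and $N(t,\cdot)<\mu$ near $+\infty$. By continuity, $E_\mu(t)$ is nonempty and compact.

(iii) We use Bramson's theorem \cite{Bra}, see also \cite{HNRR}: if $U(0,\cdot)$ is nontrivial, takes values in $[0,1]$, and is $O(e^{-aX})$ at $+\infty$ with $a>\sqrt\Lambda$, then for each $\eta\in(0,1)$
\[
X_\eta(t):=\max\{X\mid U(t,X)=\eta\}=2\sqrt\Lambda\,t-\frac3{2\sqrt\Lambda}\ln t+O(1).
\]
By \eqref{eq:dich}, $b\max E_\mu(t)$ lies between $X_{2C_*\mu}(t)$ and $X_{\mu/(2C_*)}(t)$.

(iv) Otherwise there are $t_j\ge j$ and $x_j$ such that $U(t_j,bx_j)\ge1/2$ and $N\le\mu$ on $[t_j,t_j+j]\times[x_j-j,x_j+j]$. Along a subsequence, $m(t_j+\cdot,bx_j+\cdot)$ converges locally uniformly to a bounded function $m^\infty\ge0$, and $m^\infty(0,0)>0$ by \eqref{eq:mlow}. Since $I\le k_+\mu m+o(1)$ on compact subsets of $\{s\geq0\}$ in the shifted variables $(s,X)$, we have $\cL m^\infty\ge-k_+\mu\,m^\infty$ for $s>0$. Then $m^\infty(s)\ge e^{(\Lambda-k_+\mu)s}G_s*m^\infty(0)$ is unbounded, a contradiction.
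\end{proof}

\section{Profile and exact position of accelerating fronts}\label{sec:exact}

In this section we work under the hypotheses of Theorem \ref{thm:exact}, and constants may also depend on $m_0$. We first note that
\begin{equation}\label{eq:Ninfty}
N(t,x)\to0\quad\text{as }x\to+\infty,\qquad\text{for each }t>0 .
\end{equation}
Indeed, since $m\le\phi$, we have $W_1(s,X)\to0$ boundedly as $X\to+\infty$. By \eqref{eq:Z}, $\limsup_{X\to+\infty}Z_1(t/2,X)\le Ce^{-Mt/2}$, where $M$ is arbitrary and $C$ does not depend on $M$. So this limit is zero, and \eqref{eq:Z} with $\tau=t/2$ gives \eqref{eq:Ninfty}.

For $\ell>0$, we call $(t_j,X_j)$ an \emph{$\ell$-sequence} if $t_j\to\infty$, $X_j\ge0$ and $\phi(t_j,X_j)\to\ell$.

\begin{lem}\label{lem:flat}
Let $(t_j,X_j)$ be an $\ell$-sequence. Then $X_j/t_j\to+\infty$, and
\begin{equation}\label{eq:flat}
\phi(t_j-s,X_j+z)\to\ell e^{-\Lambda s}\qquad\text{for all }s\ge0,\ z\in\R .
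\end{equation}
For every $\gamma>0$ there is $C_\gamma$, independent of $\ell$ and of the sequence, such that for $j$ large
\begin{equation}\label{eq:back}
\phi(t_j-s,X_j+z)\le C_\gamma\,\ell\,e^{-(\Lambda-\gamma)s+\gamma|z|},\qquad0\le s<t_j,\ z\in\R .
\end{equation}
\end{lem}

\begin{proof}
By Assumption \ref{ass:L} there is $X_\gamma>0$ such that $w_\gamma(X):=m_0(\max(X,X_\gamma))$ is positive and satisfies $w_\gamma(X+z)\le e^{\gamma(1+|z|)}w_\gamma(X)$ for all $X,z$. The function $\phi_\gamma(t,\cdot):=e^{\Lambda t}G_t*w_\gamma$ satisfies the same inequality, and $\phi\le C_\gamma\phi_\gamma$.

For $X\ge0$ and $t\ge1$,
\[
\phi(t,X)\ge e^{\Lambda t}\int_{X_\gamma}^{X_\gamma+1}G_t(z)\,w_\gamma(X+z)\,dz\ge c_\gamma t^{-1/2}e^{\Lambda t-\gamma X}.
\]
So $\liminf X_j/t_j\ge\Lambda/\gamma$ for every $\gamma$, that is $X_j/t_j\to\infty$. For $X\ge X_\gamma$ we have $|\phi-\phi_\gamma|\le Ce^{\Lambda t-(X-X_\gamma)^2/(4t)}$. Hence $(\phi-\phi_\gamma)(t_j-s,X_j+z)\to0$ for fixed $s,z$.

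Finally, $\phi_\gamma(t_j)=e^{\Lambda s}G_s*\phi_\gamma(t_j-s)$, so that
\[
\int G_s(z')e^{-\gamma(1+|z|+|z'|)}dz'\le\frac{e^{-\Lambda s}\,\phi_\gamma(t_j,X_j)}{\phi_\gamma(t_j-s,X_j+z)}\le\int G_s(z')e^{\gamma(1+|z|+|z'|)}dz' .
\]
The first inequality and \eqref{eq:gauss} give \eqref{eq:back}. Letting $j\to\infty$ and then $\gamma\to0$ gives \eqref{eq:flat}.
\end{proof}

\begin{lem}\label{lem:linear}
There is $C>0$ such that, for every $\ell>0$ and every $\ell$-sequence,
\[
\limsup_{j\to\infty}\,(\phi-m)(t_j,X_j)\le C\ell^{1+\delta}.
\]
\end{lem}

\begin{proof}
Let $L:=\sqrt{8\Lambda}$. Fix $\gamma>0$ such that $2\gamma+4\gamma^2<\delta\Lambda$ and $\gamma(1+L+B)\le\Lambda/4$. By \eqref{eq:m},
\[
(\phi-m)(t_j,X_j)=\int_0^{t_j}e^{\Lambda s}\iint G_s(z)\,(qv)(t_j-s,X_j+z,Y)\,\Gamma_0(Y)\,dz\,dY\,ds .
\]

Consider first $s\le t_j/2$. By \eqref{eq:I}, $I\le C(\phi^{1+\delta}+e^{-t}\phi+e^{-2\Lambda t})$ at time $t=t_j-s$. The last two terms contribute $o(1)$. By \eqref{eq:back} and \eqref{eq:gauss}, the first contributes at most
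\[
C\ell^{1+\delta}\int_0^\infty e^{(-\delta\Lambda+2\gamma+4\gamma^2)s}\,ds\le C\ell^{1+\delta}.
\]

Consider now $s\ge t_j/2$. By \eqref{eq:gauss} and \eqref{eq:decay}, the region where $|z|\ge Lt_j$ or $|Y|\ge t_j$ contributes $O(e^{-\Lambda t_j})$. Since $m\le\phi$, the rest contributes at most
\[
k_+\,\phi(t_j,X_j)\int_0^{t_j/2}\omega_j(t)\,dt,\qquad\omega_j(t):=\sup\{N(t,x)\mid|bx-X_j|\le(L+B)t_j\}.
\]
For each $t>0$ we have $\omega_j(t)\to0$, by \eqref{eq:Ninfty} and $X_j/t_j\to\infty$. The functions $\omega_j$ are uniformly bounded. For $1\le t\le t_j/2$, \eqref{eq:harnack} with $X=bx$ and \eqref{eq:back} give
\[
\omega_j(t)\le C_\ell\big(e^{-\delta\Lambda t_j/4}+e^{-t}\big)\le C_\ell\big(e^{-\delta\Lambda t/2}+e^{-t}\big).
\]
By dominated convergence, this last contribution tends to zero.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:exact}]
To prove \eqref{eq:profile}, it suffices to consider sequences $t_j\to\infty$ and $x_j\ge0$ along which $\phi(t_j,bx_j)$ tends to some $\ell\in[0,A]$. If $\ell=0$, then $N(t_j,x_j)\to0$ by Theorem \ref{thm:main} and we are done. Let $\ell>0$ and $X_j:=bx_j$.

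\paragraph{Passing to the limit.}
The equation is invariant under translations in $t$ and $X$. By parabolic estimates, a subsequence of $v(t_j+s,X_j+X,Y)$ converges locally uniformly to a function $v^\infty(s,X,Y)$. By \eqref{eq:tail}, the convergence also holds in $L^1(dy)$ for each $(s,x)$. So $v^\infty$ solves the equation, and the associated quantities $N^\infty,m^\infty,q^\infty$ are the limits of the shifts of $N,m,q$.

From now on $s\le0$. Theorem \ref{thm:main} and \eqref{eq:flat} give $N^\infty\le Ce^{\Lambda s}$, hence $v^\infty\le Ce^{\Lambda s}$ as in \eqref{eq:smooth}. On the set $\{s>-\tau,\ |Y|>R\}$, where $\tilde r\le-1$, we compare $v^\infty$ with $Ce^{\Lambda s-|Y|}+Ce^{-(s+\tau)}$. Letting $\tau\to\infty$, we obtain
\[
v^\infty(s,X,Y)\le Ce^{\Lambda s-|Y|}.
\]
By \eqref{eq:flat}, $(t_j+s,X_j+X)$ is an $\ell e^{\Lambda s}$-sequence for $j$ large. Lemma \ref{lem:linear} then gives $0\le\ell e^{\Lambda s}-m^\infty(s,X)\le Ce^{(1+\delta)\Lambda s}$, uniformly in $X$.

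\paragraph{Identification of the limit.}
Let $T_s$ be the positive semigroup generated by $\partial_{XX}+\partial_{YY}+\tilde r$, so that $T_sS=e^{\Lambda s}S$. Write $v^\infty(-\tau)=m^\infty(-\tau)S+v^\perp$. For each $X$, the function $v^\perp$ is orthogonal to $\Gamma_0$, and its norm in $L^2_Y$ is at most $Ce^{-\Lambda\tau}$. Since $\lambda_0$ is simple and isolated, $T_{s+\tau}v^\infty(-\tau)\to\ell e^{\Lambda s}S$ in $L^\infty_XL^2_Y$ as $\tau\to\infty$. Duhamel's formula thus gives
\[
v^\infty(s)=\ell e^{\Lambda s}S-\int_{-\infty}^sT_{s-s'}\big[q^\infty v^\infty(s')\big]\,ds' .
\]
The explicit solution
\[
v^*(s,Y):=\frac{\Lambda\ell e^{\Lambda s}}{\Lambda+\bar k\ell e^{\Lambda s}}\,S(Y)
\]
satisfies the same identity, with its own competition term $q^*$. In particular both functions lie between $0$ and $\ell e^{\Lambda s}S$. Let $d(s):=\sup_{X,Y}|v^\infty-v^*|/(e^{\Lambda s}S)\le\ell$. Then $|q^\infty v^\infty-q^*v^*|\le2k_+\ell e^{2\Lambda s}d(s)S$, whence
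\[
d(s)\le2k_+\ell\int_{-\infty}^se^{\Lambda s'}d(s')\,ds' .
\]
Gronwall's lemma gives $d\equiv0$. At $s=0$ this proves \eqref{eq:profile}.

\paragraph{The rightmost point.}
Take $A=2\ell_\mu$. We have $\phi(t,0)\to\infty$ as $t\to\infty$, and $\phi(t,+\infty)=0$. So for $t$ large there is a largest $\xi(t)>0$ with $\phi(t,b\xi(t))=A$, and \eqref{eq:profile} applies on $[\xi(t),\infty)$. It gives $N(t,\xi(t))>\mu$ for $t$ large. By \eqref{eq:Ninfty}, $x_\mu(t)$ exists and exceeds $\xi(t)$. Applying \eqref{eq:profile} at $x_\mu(t)$ yields $\phi(t,bx_\mu(t))\to\ell_\mu$, which is \eqref{eq:exact}. Lemma \ref{lem:flat} then shows that $x_\mu(t)/t\to\infty$.
\end{proof}

\section{Deep oscillations behind the front}\label{sec:counter}

This section is devoted to Theorem \ref{thm:counter}. The idea is that a lineage feels competition through the weight $\Gamma_0^2$, but exerts it through the weight $\Gamma_0$. We choose a ground state for which these two weights are very different. Evenly spaced clusters can then suppress growth in the gaps that separate them.

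We equip $\T=\R/2\pi\mathbb Z$ with its normalized measure, and $\iint$ denotes the integral over $\T\times\R$.

\begin{proof}[Proof of Theorem \ref{thm:counter}]
The steady state is obtained from Schauder's fixed point theorem.

\paragraph{Choice of the ground state.}
Let $\kappa_0$ be the mean of $\cos Y$ for the probability density proportional to $e^{-2Y^4}$. The fourth moment of this density is $1/8$ and $\cos Y\ge1-Y^2/2$, so $\kappa_0\in(1/2,1)$. Fix $\alpha\in(1/2,1)$ with $1-\alpha\le\varepsilon(1-\kappa_0)/4$, and let $P_0:=1-\alpha\cos$. For $h\ge2$ define
\[
\Gamma(Y):=c_h\Big(e^{-Y^4}+h^{-2/3}P_0(Y)\,e^{-(Y/h)^4}\Big),\qquad P_*(\xi):=\frac{2\pi}{\int\Gamma}\sum_{j\in\mathbb Z}\Gamma(\xi+2\pi j),
\]
where $c_h>0$ is such that $\|\Gamma\|_{L^2}=1$. The second term in the bracket has $H^2$ norm $O(h^{-1/6})$, while its integral is of order $h^{1/3}$. Consequently, as $h\to\infty$, the norm $\|(\Gamma^2)''\|_{L^1}$ stays bounded, $\kappa:=\int\Gamma^2\cos$ tends to $\kappa_0$, and, by convergence of Riemann sums, $P_*\to P_0$ uniformly.

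For $0<\eta\le(1-\alpha)/2$, consider
\[
\cC:=\{P\in C(\T)\mid P\text{ even},\ \|P-P_0\|_\infty\le\eta\},\qquad V_P(\theta):=\int_\R P(\theta-Y)\,\Gamma(Y)^2\,dY .
\]
Every $P\in\cC$ satisfies $\eta\le P\le3$, and $V_P$ is even. We have $V_{P_0}=1-\alpha\kappa\cos$, $|V_P-V_{P_0}|\le\eta$ and $|V_P''-V_{P_0}''|\le C\eta$, with $C$ independent of $h$. We can therefore fix $\eta$ small, and then $h$ large, so that for all $P\in\cC$
\begin{equation}\label{eq:V}
V_P(\theta)-V_P(0)\ge\frac{1-\cos\theta}8,\qquad P(0)\le\frac{3\varepsilon}4V_P(0),\qquad\|P_*-P_0\|_\infty\le\frac\eta2 .
\end{equation}
For the second inequality we used $P(0)\le\frac32(1-\alpha)$ and $V_P(0)\ge\frac12(1-\kappa_0)$.

Set $r_0:=-\Gamma''/\Gamma$. This function is smooth and even, and as $|Y|\to\infty$,
\[
\Gamma'/\Gamma\sim-4Y^3/h^4,\qquad r_0\sim-16Y^6/h^8 .
\]
For a small parameter $\nu\in(0,1)$ we take
\[
B:=\nu^{-3/2},\qquad\tilde r:=r_0+\nu^2,\qquad r(z):=\tilde r(z/b).
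\]
Then $r$ satisfies Assumption \ref{ass:main}, $\Lambda=\nu^2$, and $\Gamma_0$ is a multiple of $\Gamma$.

\paragraph{The fixed point map.}
We use the variable $\theta=X/B\in\T$, for which $bx/B=\theta-Y$. Given $P\in\cC$ and $s>0$, consider the quadratic form
\[
\mathcal Q_s(u):=\iint\nu^3u_\theta^2+u_Y^2-r_0u^2+\nu^2\big(sP(\theta-Y)-1\big)u^2 .
\]
Its lowest eigenvalue is simple, is continuous and strictly increasing in $s$, and lies between $\nu^2(s\min P-1)$ and $\nu^2(s\max P-1)$. It thus vanishes for a unique $s\in[1/\max P,1/\min P]$. Let $u>0$ be an associated eigenfunction:
\begin{equation}\label{eq:u}
\nu^3u_{\theta\theta}+u_{YY}+\big(\tilde r(Y)-\Lambda sP(\theta-Y)\big)u=0 .
\end{equation}
By simplicity, $u(-\theta,-Y)=u(\theta,Y)$. By the local maximum principle for subsolutions, $u\to0$ as $|Y|\to\infty$. For $|Y|$ large we have $\tilde r<0$, and $(2-1/|Y|)\Gamma$ is a supersolution of \eqref{eq:u} because $\Gamma'/\Gamma\sim-4Y^3/h^4$. Hence $u/\Gamma$ is bounded, which justifies the integrations below. Define
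\[
\cF(P)(\xi):=\frac1{\iint u}\int_\R u(\xi+Y,Y)\,dY .
\]
This function is even and positive, and has mean $1$.

Integrating \eqref{eq:u} along the lines $\theta-Y=\xi$ gives $(1+\nu^3)\cF(P)''\ge-(\max r_0+1)\cF(P)$. Since $\cF(P)''$ has mean zero, it is bounded in $L^1(\T)$. Thus
\begin{equation}\label{eq:lip}
\|\cF(P)'\|_\infty\le C,\qquad\text{with $C$ independent of $P$ and $\nu$.}
\end{equation}
Integrating \eqref{eq:u} over $\T\times\R$ gives
\begin{equation}\label{eq:tight}
\iint(r_0+1)_-\,u\le\iint(r_0+1)_+\,u .
\end{equation}
Here $(r_0+1)_+$ has compact support and $(r_0+1)_-\to\infty$, so \eqref{eq:tight} controls the tails of $u$ in $L^1$.

The number $s$ and the normalized eigenfunction $u\in L^2$ depend continuously on $P$. By \eqref{eq:tight}, so does $u\in L^1$. With \eqref{eq:lip}, this shows that $\cF\colon\cC\to C(\T)$ is continuous and has relatively compact image.

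\paragraph{Invariance of $\cC$.}
We let $\nu\to0$. All estimates below are uniform in $P\in\cC$. Write $u=f(\theta)\Gamma(Y)+u^\perp$, where $f:=\int u\Gamma\,dY>0$, and normalize first by $\|u\|_2=1$. The identity $\mathcal Q_s(u)=0$ and the spectral gap of $-\partial_{YY}-r_0$ give
\[
\nu^3\|f'\|_2^2+c\,\|u^\perp\|_2^2\le\nu^2 .
\]
Hence $\|u^\perp\|_2\le C\nu$, $\frac12\le\|f\|_2\le1$ and $\|f\|_\infty\le C\nu^{-1/2}$. It follows that $\int f\ge\|f\|_2^2/\|f\|_\infty\ge c\sqrt\nu$. We now renormalize $u$ so that
\[
\int_\T f=1,\qquad\|u^\perp\|_2\le C\sqrt\nu .
\]

Testing \eqref{eq:u} against $\Gamma$ gives $\iint(sP(\theta-Y)-1)u\Gamma=0$, that is
\[
s\int_\T fV_P=1+O(\sqrt\nu).
\]
Next, take $f_0$ supported in $|\theta|\le\nu^{1/4}$, with $\|f_0\|_2=1$ and $\|f_0'\|_2^2\le C\nu^{-1/2}$. Then
\[
0\le\nu^{-2}\mathcal Q_s(f_0\Gamma)=\nu\|f_0'\|_2^2+s\int_\T f_0^2V_P-1\le sV_P(0)-1+C\sqrt\nu .
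\]
We combine these two relations with the first inequality in \eqref{eq:V} and with $s\ge1/3$:
\begin{equation}\label{eq:conc}
\int_\T(1-\cos\theta)f\le C\sqrt\nu,\qquad sV_P(0)=1+O(\sqrt\nu).
\end{equation}
So $f$ concentrates at $\theta=0$. Since $u^\perp\to0$ in $L^2$ and the tails are controlled by \eqref{eq:tight}, we get, for every $\varphi\in C(\T)$,
\[
\int_\T\varphi\,\cF(P)=\frac{\iint\varphi(\theta-Y)\,u}{\iint u}\longrightarrow\frac{\int\varphi(-Y)\Gamma(Y)\,dY}{\int\Gamma}=\int_\T\varphi\,P_* .
\]
By \eqref{eq:lip}, $\cF(P)\to P_*$ in $C(\T)$, uniformly in $P\in\cC$. In view of \eqref{eq:V} and \eqref{eq:conc}, we can fix $\nu$ so small that $\cF(\cC)\subset\cC$ and $sV_P(0)<4/3$ for all $P\in\cC$.

\paragraph{Proof of (i).}
By Schauder's theorem, $\cF$ has a fixed point $P\in\cC$. With the corresponding $s$ and $u$, set
\[
n^\sharp(x,y)=v^\sharp(X,Y):=\frac{\Lambda s}{b\iint u}\,u(X/B,Y).
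\]
Then $N^\sharp(x)=b\int v^\sharp(bx+BY,Y)\,dY=\Lambda sP(bx/B)$. Since $B^{-2}=\nu^3$, equation \eqref{eq:u} says that $n^\sharp$ is a steady state of \eqref{eq:main}. Finally, $\max N^\sharp=\Lambda s\max P\ge\Lambda$ and
\[
\min N^\sharp\le\Lambda sP(0)\le\tfrac34\varepsilon\Lambda\,sV_P(0)<\varepsilon\Lambda .
\]

\paragraph{Proof of (ii).}
Let $v_0:=v^\sharp$ for $X<0$, and $v_0:=w(X)S(Y)$ for $X\ge0$. Recall that $v^\sharp$ is positive, periodic in $X$ and bounded by $C\Gamma_0$, and note that $m_0=w$ on $[0,\infty)$. So the three assumptions hold, with $\underline u_0$ and $\overline u_0$ multiples of $w$.

The difference $n-n^\sharp$ satisfies
\[
(\partial_t-\Delta)(n-n^\sharp)=(r-N)(n-n^\sharp)-(N-N^\sharp)\,n^\sharp .
\]
By Kato's inequality, $d(t,x):=\int|n-n^\sharp|\,dy$ satisfies $\partial_td-\partial_{xx}d\le(r_{max}+\max N^\sharp)\,d$. Moreover $d(0,\cdot)$ is bounded and tends to zero at $-\infty$. Hence, for each $t>0$, $N(t,x)-N^\sharp(x)\to0$ as $x\to-\infty$. Since $N^\sharp$ is periodic, $N(t,\cdot)$ takes every value in $(\min N^\sharp,\max N^\sharp)$ at arbitrarily negative points. This interval contains $[\varepsilon\Lambda,\Lambda)$.
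\end{proof}

\end{document}
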